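\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the Role of Monotonicity in the Oscillation of Mixed Strategies with Optimal No-Regret Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players repeatedly play a $2\times2$ competitive game and observe only each other's realized actions. The impossibility theorem of Muthukumar, Phade and Sahai says that their mixed strategies do not converge almost surely to the Nash equilibrium if both use mean-based, monotonic strategies with $O(\sqrt T)$ regret. Those authors conjectured that monotonicity is unnecessary. We show that it can be removed for one player, but not for both. If at least one strategy is monotonic, then with probability one the pair of mixed strategies comes arbitrarily close to the boundary of the strategy space infinitely often, and has no limit. On the other hand, every competitive game admits two non-monotonic, mean-based strategies with $O(\sqrt T)$ worst-case regret whose mixed strategies converge to the equilibrium almost surely, at a polynomial rate. This disproves the conjecture.
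\end{abstract}

\section{Introduction}

No-regret learning is a standard explanation of how a mixed Nash equilibrium (NE) can emerge from repeated play. In zero-sum games it drives the \emph{time-averages} of the players' strategies to equilibrium~\cite{FS}. The strategies actually played, known as the \emph{last iterates}, can behave very differently. Even when each player sees the other's mixed strategy, multiplicative weights moves them toward the boundary~\cite{BP}, although an optimistic modification restores convergence~\cite{DP}.

Muthukumar, Phade and Sahai~\cite{MPS} asked what happens when players see only realized actions, and whether oscillation is then a consequence of low regret itself. They considered $2\times2$ games whose only NE is completely mixed, and three properties of a strategy:
\begin{enumerate}
\item It is \emph{optimal no-regret}: its regret after $T$ steps is $O(\sqrt T)$ against every opponent.
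\item It is \emph{mean-based}: the mixed action depends only on the time and on the opponent's empirical average.
\item It is \emph{monotonic} in that average at every step, in a direction that may change with time.
\end{enumerate}
Their main theorem says that if both strategies have all three properties, then the last iterates converge to the NE with probability less than one. They conjectured that the third property is superfluous.

{\bf Our contributions:} We strengthen this theorem and settle the conjecture. Our main result, Theorem~\ref{thm:main}, is informally as follows.
\begin{center}
\emph{If both players are mean-based and optimal no-regret, and \textbf{just one} is monotonic, then \textbf{with probability one} the last iterates approach the \textbf{boundary} infinitely often.}
\end{center}
Thus the hypothesis on one player is weaker, the probability of convergence drops to zero, and the oscillations leave every compact set of completely mixed profiles. The last two improvements are new even when both players are monotonic. Theorem~\ref{thm:counter} shows that the remaining monotonicity assumption is necessary.
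\begin{center}
\emph{In every competitive game there are two mean-based, optimal no-regret strategies whose last iterates \textbf{converge} to the NE almost surely.}
\end{center}
Finally, Proposition~\ref{prop:loglog} shows that the regret hypothesis is nearly tight: with regret $O(\sqrt{T\log\log T})$, even monotonic strategies can converge.

Both theorems come from one observation. For mean-based players, the two action counts form a Markov chain on $\Z^2$. If the players moved in turn, this chain would preserve counting measure, and sampling noise would spread it out. They move simultaneously, however, and this allows a little compression. We show that one monotonic player with optimal regret keeps the compression bounded. Two non-monotonic players can accumulate it, and can use it to steer the counts at a negligible cost in regret.

{\bf Related work:} The closest work is~\cite{MPS}, whose model we adopt. We know of no earlier resolution of its conjecture. Other negative results under noisy feedback concern the follow-the-regularized-leader (FTRL) family. Giannou et al.~\cite{GVM} show that mixed equilibria are not stochastically asymptotically stable. Bailey et al.~\cite{BNP} show that play stays near the boundary in zero-sum games when the learning rate is fixed. Cauvin et al.~\cite{CLM} prove, for continuous-time stochastic FTRL, that players return arbitrarily close to pure strategies infinitely often; see also~\cite{LMBB} for continuous games. These results cover larger games than ours, but rely on the form of the update. Theorem~\ref{thm:main} assumes no regularizer, learning rate or smoothness. On the positive side, there are algorithms with last-iterate convergence under noisy or sampled feedback~\cite{Abe,HLLZ,Zhang}. They are not mean-based, so they do not bear on the conjecture.

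Several of our tools are borrowed. Volume arguments for learning dynamics appear in~\cite{CP,FVLMP}, and volume preservation by alternating updates in~\cite{BGP}. Tracking the logarithm of a density is Nash's method~\cite{Nash}, and Lemma~\ref{lem:lattice}(a) is a lattice form of the Trudinger--Moser inequality~\cite{Trudinger,Moser}. The opponent in Lemma~\ref{lem:threshold} is a variant of the classical adversary against deterministic forecasters~\cite{CBL}. Our counterexample is modeled on Brownian ratchets~\cite{Reimann} and stochastic Stokes drift~\cite{JL}, and we analyze it with a corrector, as in homogenization theory~\cite{PSV}.

\section{Setup}

Each player has actions $0$ and $1$. The action pair $(i,j)$ pays $G(i,j)$ to player~1 and $H(i,j)$ to player~2.

\begin{definition}
The game is \emph{competitive} if, possibly after relabeling actions, there are $a,b>0$ and $p^*,q^*\in(0,1)$ such that for all $i,j\in\{0,1\}$,
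\[
G(1,j)-G(0,j)=a(j-q^*),\qquad H(i,1)-H(i,0)=-b(i-p^*).
\]
\end{definition}

This is equivalent to the definition in~\cite{MPS}. The unique NE is $(p^*,q^*)$, and we put $\mu:=\min\{p^*,1-p^*,q^*,1-q^*\}$. Interchanging the players and relabeling the actions of one of them preserves the displayed form.

At step $t\ge1$ the players choose $P_t,Q_t\in[0,1]$ and independently draw actions $I_t\sim\mathrm{Bernoulli}(P_t)$ and $J_t\sim\mathrm{Bernoulli}(Q_t)$. Let $\F_t$ be generated by the actions through step $t$. We write
\begin{align*}
W_t&:=\textstyle\sum_{s\le t}I_s, & Y_t&:=W_t-p^*t, & \zeta_t&:=I_t-p^*, & u_t&:=P_t-p^*,\\
Z_t&:=\textstyle\sum_{s\le t}J_s, & X_t&:=Z_t-q^*t, & \xi_t&:=J_t-q^*, & v_t&:=Q_t-q^*.
\end{align*}

\begin{definition}
The strategy of player~1 is \emph{mean-based} if $P_t=f_t(Z_{t-1})$ for some functions $f_t:\{0,\dots,t-1\}\to[0,1]$. It is \emph{monotonic} if, in addition, each $f_t$ is non-decreasing or non-increasing. The same terms apply to player~2, with $Q_t=g_t(W_{t-1})$.
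\end{definition}

We extend $f_t$ and $g_t$ to $\Z$ by their endpoint values, and write $\nabla f(z):=f(z)-f(z-1)$. Divided by $a$ and $b$ respectively, the players' regrets against their best fixed actions are
\begin{equation}\label{eq:regret}
R^1_T=\ell_1(X_T)-\sum_{t\le T}u_t\xi_t,\qquad R^2_T=\ell_2(Y_T)+\sum_{t\le T}v_t\zeta_t,
\end{equation}
where $\ell_1(x):=\max\{(1-p^*)x,-p^*x\}$ and $\ell_2(y):=\max\{q^*y,-(1-q^*)y\}$.

\begin{definition}
A mean-based strategy of player $i$ is \emph{optimal no-regret} if there is a constant $c_0$ such that $R^i_T\le c_0\sqrt T$ for every $T\ge1$ and every sequence of opponent actions.
\end{definition}

This is the same as having a uniform no-regret rate $(1/2,c)$ for some $c$ in the sense of~\cite{MPS}.

The process $M_T:=\sum_{t\le T}(u_t\xi_t-v_t\zeta_t)$ is a martingale, since $\E[\xi_t\mid\F_{t-1}]=v_t$ and $\E[\zeta_t\mid\F_{t-1}]=u_t$. Its increments are bounded by $2$, so the maximal Azuma--Hoeffding inequality gives
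\begin{equation}\label{eq:azuma}
\Prob\Big(\max_{s\le t\le T}(M_t-M_s)\ge x\,\Big|\,\F_s\Big)\le e^{-x^2/(8T)}\qquad(x>0).
\end{equation}
We use L\'evy's zero--one law in the following form. If $\mathcal E$ is an event determined by the play, and there is $\eta>0$ with $\Prob(\mathcal E\mid\F_s)\ge\eta$ almost surely for every $s$, then $\Prob(\mathcal E)=1$.

\section{Main results}

Section~\ref{sec:regularity} extracts two consequences of monotonicity and optimal regret. Section~\ref{sec:escape} shows that the first of these forces the action counts to spread, whatever the other player does. Section~\ref{sec:main} combines these facts into the impossibility theorem. Sections~\ref{sec:counter} and~\ref{sec:subopt} show that its hypotheses are needed.

\subsection{A regularity forced by optimal regret}\label{sec:regularity}

For $r\in[0,1]$, the \emph{threshold opponent at level $r$} plays $J_t=1$ if $P_t<r$, and $J_t=0$ otherwise. Against a mean-based strategy this produces deterministic sequences $P^r_t$, $Z^r_t$ and $X^r_t$.

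\begin{lemma}\label{lem:threshold}
If player~1 is mean-based and optimal no-regret, then for all $r\in[0,1]$ and $T\ge1$,
\[
\min\{r,1-r\}\,|X^r_T|+\mu\sum_{t\le T}|P^r_t-r|\le c_0\sqrt T .
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:regret} can be rewritten as
$R^1_T=\max\{X_T,0\}-rX_T+\sum_{t\le T}(r-P_t)\xi_t$.
The first two terms add up to at least $\min\{r,1-r\}|X_T|$. Against the threshold opponent, $(r-P_t)\xi_t\ge\mu|r-P_t|$ at every step.
\end{proof}

So the range of $f_t$ must usually come close to each level $r$. A monotonic function with this property cannot have large jumps.

\begin{proposition}\label{prop:regular}
Let player~1 be mean-based, monotonic and optimal no-regret.
\begin{enumerate}
\item[(a)] For every $T$, we have $\sum_{t\le T}\sum_{z\in\Z}(\nabla f_t(z))^2\le 4c_0\sqrt T/\mu$.
\item[(b)] For every $\kappa\in(0,1/2)$ there is $K_0\ge1$ such that, for all large $T$ and along every opponent sequence, the following holds. If $P_t\in[\kappa,1-\kappa]$ for all $t\in(T,2T]$, then $|X_t|\le K_0\sqrt T$ for all $t\in[T,2T]$.
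\end{enumerate}
\end{proposition}

\begin{proof}
(a) By monotonicity, the open intervals with endpoints $f_t(z-1)$ and $f_t(z)$ are disjoint and contain no value of $f_t$. Over such an interval, the distance to the range of $f_t$ integrates to $(\nabla f_t(z))^2/4$. Since $P_t^r$ belongs to that range,
\[
\int_0^1|P^r_t-r|\,dr\ge\frac14\sum_z(\nabla f_t(z))^2 .
\]
Now integrate Lemma~\ref{lem:threshold} over $r$.

(b) Take $r=\kappa/2$ and $r'=1-\kappa/2$. Call a step $t$ \emph{good} if $P^r_t<\kappa$ and $P^{r'}_t>1-\kappa$. By Lemma~\ref{lem:threshold}, at most $n_T:=4c_0\sqrt{2T}/(\mu\kappa)$ steps in $(T,2T]$ are not good. At a good step in $(T,2T]$ we have $f_t(Z^r_{t-1})<f_t(Z_{t-1})<f_t(Z^{r'}_{t-1})$. For either direction of monotonicity, $Z_{t-1}$ then lies between $Z^r_{t-1}$ and $Z^{r'}_{t-1}$. Lemma~\ref{lem:threshold} gives $|X_{t-1}|\le2c_0\sqrt{2T}/\kappa$. For large $T$, every time in $[T,2T]$ is within $n_T+1$ of such a time $t-1$, and $X$ moves by at most $1$ per step.
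\end{proof}

\subsection{Escape of the action counts}\label{sec:escape}

The next result does not involve regret, and places no regularity condition on $g_t$.

\begin{proposition}\label{prop:escape}
Given $\kappa\in(0,1/2)$, $B>0$ and $K_0\ge1$, there is $C_*$ such that the following holds for every $K\ge K_0$ and all $T\ge T_*(\kappa,B,K_0,K)$. Let $f_t,g_t:\Z\to[\kappa,1-\kappa]$, for $T<t\le2T$, satisfy
\[
\sum_{T<t\le2T}\ \sum_z(\nabla f_t(z))^2\le B\sqrt T .
\]
Run $(W_t,Z_t)$ with these strategy functions from any state at time $T$. Then, with probability at least $e^{-C_*K}$, there is $t\in[T,2T]$ with $|X_t|>K_0\sqrt T$ or $|Y_t|>K\sqrt T$.
\end{proposition}

It will matter that the exponent is linear in $K$. The proof measures the spread of a finitely supported mass function $\rho\ge0$ by
\[
\Hc(\rho):=\sum\psi[\rho],\qquad\text{where }\ \psi[\rho]:=\log(1+\rho/\lambda)
\]
and $\lambda>0$ is a small parameter. Let $\Gamma(s):=\min\{s^2,|s|\}$, and note that
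\begin{equation}\label{eq:gamma}
\Gamma(s+s')\le4\Gamma(s)+4\Gamma(s').
\end{equation}
For a function $\psi$ on $\Z^2$, define $\D(\psi):=\sum_{w,z}[\Gamma(\nabla_w\psi)+\Gamma(\nabla_z\psi)]$. We need two lemmas, both proved in Appendix~\ref{app:lattice}. The first says that a random step increases $\Hc$ when the step probability is nearly constant.

\begin{lemma}\label{lem:step}
Let $\sigma:\Z\to[0,\infty)$ be supported on at most $n$ points. Let $\bar\pi,\pi(w)\in[\kappa,1-\kappa]$ satisfy $|\pi(w)-\bar\pi|\le\delta$ for all $w$, and put $\sigma'(w):=(1-\pi(w))\sigma(w)+\pi(w-1)\sigma(w-1)$. Then
\[
\Hc(\sigma')\ge\Hc(\sigma)+c\sum_w\Gamma(\nabla\psi[\sigma](w))-Cn\delta^2,
\]
where $c,C>0$ depend only on $\kappa$.
\end{lemma}

\begin{lemma}\label{lem:lattice}
Let $\psi\ge0$ be supported in a rectangle of $\Z^2$ that spans at most $b_w$ values of $w$ and at most $b_z$ values of $z$, where $b_w,b_z\ge1$. With $\D=\D(\psi)$,
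\[
\text{\emph{(a)}}\ \ \sum(e^\psi-1)\le b_wb_z\,e^{1+e\D},\qquad
\text{\emph{(b)}}\ \ \sum\psi\le b_z\big(\D+\sqrt{2b_wb_z\D}\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Let $C_*\ge1$ be chosen below. Put $\eta:=e^{-C_*K}$, $V:=KT$ and $\lambda:=\eta/V$, and suppose that the escape probability is less than $\eta$. Let $\rho_t(w,z)$ be the probability that $(W_t,Z_t)=(w,z)$ and no escape has occurred by time $t$. Each $\rho_t$ has total mass at least $1/2$.

\emph{Step 1: one move.} Fix $t\in[T,2T)$ and write $f=f_{t+1}$, $g=g_{t+1}$. Updating only the $z$-coordinate gives
\[
\sigma_t(w,z):=(1-g(w))\rho_t(w,z)+g(w)\rho_t(w,z-1).
\]
This function is supported in a rectangle with $b_w=4K\sqrt T$ and $b_z=4K_0\sqrt T$. Lemma~\ref{lem:step}, applied for each fixed $w$ with $\delta=0$, yields
\[
\Hc(\sigma_t)\ge\Hc(\rho_t)+c\sum\Gamma(\nabla_z\psi[\rho_t]).
\]
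The value $\psi[\sigma_t](w,z)$ lies between $\psi[\rho_t](w,z)$ and $\psi[\rho_t](w,z-1)$. Hence
\[
|\nabla_z\psi[\sigma_t](w,z)|\le|\nabla_z\psi[\rho_t](w,z)|+|\nabla_z\psi[\rho_t](w,z-1)|,
\]
and~\eqref{eq:gamma} gives $\sum\Gamma(\nabla_z\psi[\sigma_t])\le8\sum\Gamma(\nabla_z\psi[\rho_t])$.

Next we update the $w$-coordinate. The mass $\sigma_t(w,z)$ came partly from $z$ and partly from $z-1$. The fraction $\pi(w,z)$ of it that moves to $w+1$ is therefore a convex combination of $f(z)$ and $f(z-1)$. (Where $\sigma_t=0$, take $\pi=f(z)$.) Apply Lemma~\ref{lem:step} for each fixed $z$, with $\bar\pi=f(z)$ and $\delta=|\nabla f(z)|$.

Finally, we delete the mass $m_t$ that escapes at time $t+1$. This lowers $\Hc$ by at most $m_t/\lambda$. Writing $\D_t:=\D(\psi[\sigma_t])$, we obtain
\[
\Hc(\rho_{t+1})\ge\Hc(\rho_t)+c_1\D_t-Cb_w\sum_z(\nabla f_{t+1}(z))^2-\frac{m_t}{\lambda},
\]
where $c_1>0$ depends only on $\kappa$. Define $S_t:=(c_1/V)\sum_{s=T}^{t-1}\D_s$. Summing, and using $\sum_tm_t\le\eta$, gives
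\begin{equation}\label{eq:growth}
\Hc(\sigma_t)\ge\Hc(\rho_t)\ge V(S_t-C_1),\qquad C_1:=4CB+1 .
\end{equation}

\emph{Step 2: $S_t$ becomes large.} We have $\sum(e^{\psi[\sigma_t]}-1)=\sum\sigma_t/\lambda\ge V/(2\eta)$ and $b_wb_z=16K_0V$. Lemma~\ref{lem:lattice}(a) gives $e^{1+e\D_t}\ge e^{C_*K}/(32K_0)$. If $C_*$ is large in terms of $K_0$, it follows that $\D_t\ge C_*K/3$ for every $t$. At time $t_1:=T+\lceil T/2\rceil$ we then have $S_{t_1}\ge c_1C_*/6$. Put $c_2:=c_1/(2^{13}K_0^3)$, and enlarge $C_*$ so that
\begin{equation}\label{eq:choice}
S_{t_1}\ge c_1C_*/6>\max\{2C_1,\,6/c_2\}.
\end{equation}
This choice depends only on $\kappa$, $B$ and $K_0$.

\emph{Step 3: $S_t$ blows up.} For $t_1\le t<2T$, \eqref{eq:growth} and~\eqref{eq:choice} give $\Hc(\sigma_t)\ge VS_t/2$. Also $\Hc(\sigma_t)\le1/\lambda$, so $S_t\le2/\eta$. Lemma~\ref{lem:lattice}(b) implies
\[
\D_t\ge\min\Big\{\frac{K\sqrt T\,S_t}{16K_0},\ \frac{KS_t^2}{2^{13}K_0^3}\Big\}.
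\]
For large $T$ the second term is the smaller, because $S_t\le 2/\eta$. Thus $S_{t+1}\ge S_t+c_2S_t^2/T$, and for large $T$,
\[
\frac1{S_t}-\frac1{S_{t+1}}\ge\frac{c_2/T}{1+c_2S_t/T}\ge\frac{c_2}{2T}.
\]
There are at least $T/3$ such values of $t$. Summing over them gives $1/S_{t_1}\ge c_2/6$, which contradicts~\eqref{eq:choice}.
\end{proof}

\subsection{Main result: Oscillation when \emph{one} player is monotonic}\label{sec:main}

\begin{theorem}\label{thm:main}
In a competitive game, let both players use mean-based, optimal no-regret strategies, at least one of which is monotonic. Then, with probability one,
\[
\liminf_{t\to\infty}\ \min\{P_t,\,1-P_t,\,Q_t,\,1-Q_t\}=0,
\]
and the sequence $(P_t,Q_t)$ does not converge.
\end{theorem}

Suppose that play stays away from the boundary. Monotonicity then confines $X$, and the two regret bounds confine $Y$ except with probability $e^{-\Omega(K^2)}$. Proposition~\ref{prop:escape} says that confinement fails with the much larger probability $e^{-O(K)}$.

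\begin{proof}
We may assume that player~1 is monotonic, and that both players have the same regret constant $c_0$. Fix $\kappa\in(0,1/2)$, and let $\mathcal G_T$ be the event that $(P_t,Q_t)\in[\kappa,1-\kappa]^2$ for all $t\in(T,2T]$. Take $K_0$ from Proposition~\ref{prop:regular}(b), put $B:=4\sqrt2\,c_0/\mu$, and take $C_*$ from Proposition~\ref{prop:escape}. Choose $K\ge\max\{K_0,12c_0/\mu\}$ so large that
\[
\eta:=e^{-C_*K}-e^{-\mu^2K^2/64}>0 .
\]

Fix $s$, and let $T$ be large. From the true state at time $T$, run a second chain in which $f_t$ and $g_t$ are clipped to $[\kappa,1-\kappa]$. Generate the actions of both chains from the same uniform random variables, so that they agree up to time $2T$ on $\mathcal G_T$. Clipping does not increase $|\nabla f_t|$. By Propositions~\ref{prop:regular}(a) and~\ref{prop:escape}, the clipped chain escapes with probability at least $e^{-C_*K}$, conditionally on $\F_T$.

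Suppose that it escapes and that $\mathcal G_T$ occurs. Proposition~\ref{prop:regular}(b) rules out escape in the $X$-direction, so $|Y_t|>K\sqrt T$ for some $t\in[T,2T]$. Adding the two identities in~\eqref{eq:regret} gives
\[
\mu|Y_t|\le\ell_1(X_t)+\ell_2(Y_t)=R^1_t+R^2_t+M_t\le3c_0\sqrt T+M_t .
\]
Since $|M_s|\le2s$, this forces $M_t-M_s\ge\mu K\sqrt T/2$ when $T$ is large. By~\eqref{eq:azuma}, such an event has conditional probability at most $e^{-\mu^2K^2/64}$ given $\F_s$. Therefore
\[
\Prob(\mathcal G_T^c\mid\F_s)\ge\eta\qquad\text{for all large }T.
\]
By Fatou's lemma, the event that $\mathcal G_T$ fails for infinitely many $T$ has conditional probability at least $\eta$ given $\F_s$. As $s$ is arbitrary, this event has probability one. Letting $\kappa\downarrow0$ along a sequence proves the first claim.

It remains to exclude a limit on the boundary. Almost surely on the event that $(P_t,Q_t)$ has a limit $(p,q)$, the strong law for bounded martingale differences gives
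\[
R^1_T/T\to\ell_1(q-q^*)-(p-p^*)(q-q^*).
\]
The right side must be at most $0$, which says that $p$ is a best response to $q$. In the same way $q$ is a best response to $p$. Hence $(p,q)=(p^*,q^*)$, which the first claim excludes.
\end{proof}

\begin{remark}
The argument in the arXiv version of~\cite{MPS} uses the bound $|t^{-1}\sum_{s\le t}Q_s-q^*|\le C/\sqrt t$ for every realization. This bound can fail. Under multiplicative weights, the history $I_1=\dots=I_t=1$ has positive probability for each $t$, and along it the average of the $Q_s$ tends to $0$. Our proof uses no result from~\cite{MPS}, so it also establishes their theorem independently.
\end{remark}

\subsection{Beyond the monotonicity assumption: A counterexample}\label{sec:counter}

The conjecture of~\cite{MPS} asserts that the last iterates of two mean-based, optimal no-regret strategies never converge almost surely. It fails in every competitive game.

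\begin{theorem}\label{thm:counter}
Every competitive game admits a pair of mean-based, optimal no-regret strategies such that, with probability one,
\[
\max\{|P_t-p^*|,\,|Q_t-q^*|\}\le2\,t^{-1/120}\qquad\text{for all large }t .
\]
\end{theorem}

The strategies use the values $p^*$ and $q^*$, and we have not tried to optimize the exponents. From here on, $c$, $C$ and the constants in $O(\cdot)$ depend only on the game.

\subsubsection{A ratchet}

A player can stay near her equilibrium action while the count she observes is within $O(\sqrt t)$ of its equilibrium value. We must therefore stop $X_t$ and $Y_t$ from leaving such a window, as free random walks would. The obstacle is that only player~2 sees $Y$, while only player~1 can move it.

Player~2 will communicate the sign of $Y$ by shifting $X$ modulo a long period. A shift conveys nothing if this residue is uniformly distributed, so the players first cooperate to bias it slightly.

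Let $N$ be a large even integer, and put $\alpha:=2\pi N^{-3}$ and $\theta:=2\pi N^{-18}$. A \emph{$Y$-cycle} consists of the following four stages, where $x=X_{t-1}$ and $y=Y_{t-1}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Stage & Number of steps & $u_t$ & $v_t$\\
\hline
Mix & $N^{37}$ & $0$ & $0$\\
Prepare & $N^{26}$ & $\alpha\cos\theta x$ & $N^{-1}\cos\big(\alpha y-2\alpha^2(t-1)\big)$\\
Signal & $N^{19}/2$ & $0$ & $N^{-1}\mathbf 1\{y<0\}$\\
Push & $N^{36}$ & $N^{-1}\cos\theta x$ & $0$\\
\hline
\end{tabular}
\end{center}
Both rules are mean-based, we have $|u_t|,|v_t|\le1/N$, and the cycle has at most $2N^{37}$ steps. An \emph{$X$-cycle} is defined by interchanging $(x,u)$ with $(y,v)$.

\begin{proposition}\label{prop:ratchet}
Let $N$ be sufficiently large. Start a $Y$-cycle at any time and from any state, and let $\Delta X$ and $\Delta Y$ be the displacements over the cycle. Then $|\E\Delta X|\le CN^{18}$. If the initial value $y_0$ of $Y$ satisfies $|y_0|>2N^{37}$, then also
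\[
\sgn(y_0)\,\E\Delta Y\le-cN^{23}.
\]
The same holds for an $X$-cycle, with $X$ and $Y$ interchanged.
\end{proposition}

The proof is in Appendix~\ref{app:ratchet}. The essential point is that a cycle produces a restoring displacement of order $N^{23}$, whereas an adversary can extract only $O(N^{22})$ regret from it. The latter bound comes from the next lemma.

\begin{lemma}\label{lem:wave}
Let $0<\nu\le1$ and $0\le\omega\le2\nu^2$, and let $\tau:\mathbb R\to[0,1]$ be $\nu^2$-Lipschitz. For any real sequence with increments $\xi_t=X_t-X_{t-1}\in[-1,1]$, and any $n$ consecutive steps,
\[
\Big|\sum_t\tau(X_{t-1})\cos\big(\nu X_{t-1}-\omega(t-1)\big)\,\xi_t\Big|\le\frac2\nu+4n\nu .
\]
\end{lemma}

\begin{proof}
Let $U_t:=\nu^{-1}\tau(X_t)\sin(\nu X_t-\omega t)$. In $U_t-U_{t-1}$, replace $\tau(X_t)$ by $\tau(X_{t-1})$, replace $\omega t$ by $\omega(t-1)$, and linearize the sine. This produces the $t$-th summand, with errors at most $\nu$, $2\nu$ and $\nu/2$ respectively. Now telescope, using $|U_t|\le1/\nu$.
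\end{proof}

\subsubsection{The strategies and their regret}

Put $N_k:=2^k$, $L_k:=N_k^{60}$ and $T_k:=L_k^2$. \emph{Epoch $k$} consists of the steps $T_k<t\le T_{k+1}$. Fix $k_0\ge3$, depending only on the game, such that $1/N_{k_0}\le\mu$ and the large-$N$ estimates below hold for $N\ge N_{k_0}$. Through step $T_{k_0}$ the players use $(p^*,q^*)$.

For $k\ge k_0$, divide epoch $k$ into $(2^{120}-1)N_k^{38}$ \emph{blocks} of $N_k^{82}$ steps. Each block consists of a $Y$-cycle and an $X$-cycle with parameter $N_k$, followed by steps with $u_t=v_t=0$. Denote the functions prescribed by this schedule by $\hat u_t(x)$ and $\hat v_t(y)$.

Let $K\ge6$ be a constant chosen below. Define convex functions $\Phi^1_k$ and $\Phi^2_k$ that vanish at $0$ and whose derivatives equal
\[
\sgn(x)\,\big(|x|/L_k-K\big)_+ ,
\]
clipped to $[-p^*,1-p^*]$ and to $[-(1-q^*),q^*]$ respectively. These derivatives are $1/L_k$-Lipschitz. Moreover,
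\begin{equation}\label{eq:phi}
\Phi^i_{k+1}\le\Phi^i_k,\qquad \Phi^i_k\ge\ell_i-(K+1)L_k,\qquad \Phi^i_k(x)\ge\mu\big(|x|-(K+1)L_k\big).
\end{equation}
Let $\tau_k(x):=\min\{1,(K-|x|/L_k)_+\}$. In epoch $k$, the strategies are
\begin{equation}\label{eq:strategies}
\begin{aligned}
P_t&:=p^*+(\Phi^1_k)'(X_{t-1})+\tau_k(X_{t-1})\,\hat u_t(X_{t-1}),\\
Q_t&:=q^*-(\Phi^2_k)'(Y_{t-1})+\tau_k(Y_{t-1})\,\hat v_t(Y_{t-1}).
\end{aligned}
\end{equation}
They are mean-based. They take values in $[0,1]$, because $\tau_k$ vanishes wherever $(\Phi_k^i)'$ does not.

\begin{lemma}\label{lem:potential}
There is a constant $C_0$, independent of $K$, such that for all action sequences and all $T$ in an epoch $k\ge k_0$,
\[
\Phi^1_k(X_T)\le\sum_{t\le T}u_t\xi_t+C_0\sqrt T,\qquad
\Phi^2_k(Y_T)\le-\sum_{t\le T}v_t\zeta_t+C_0\sqrt T .
\]
In particular, both strategies are optimal no-regret.
\end{lemma}

\begin{proof}
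For a step $t$ in epoch $j$,
\[
\Phi^1_j(X_t)-\Phi^1_j(X_{t-1})\le(\Phi^1_j)'(X_{t-1})\,\xi_t+\frac1{2L_j},
\]
and $L_j\ge2^{-60}\sqrt t$. Sum over $T_{k_0}<t\le T$, using $\Phi^1_{j+1}\le\Phi^1_j$ at the ends of epochs and $\Phi^1_{k_0}(X_{T_{k_0}})\le T_{k_0}$. This gives the first inequality without the terms $\tau_j\hat u_t\xi_t$. The second is obtained in the same way.

To bound the omitted terms, consider one cycle with parameter $N=N_j$, or any initial part of it. The function $\tau_j$ is $N^{-60}$-Lipschitz, so Lemma~\ref{lem:wave} applies with $\nu=\theta$ and with $\nu=\alpha$. The two waves of the Prepare stage contribute $O(N^{15})$ and $O(N^{22})$ in absolute value, and the Push stage contributes $O(N^{17})$. The Signal stage trivially contributes at most $N^{18}/2$. Epoch $j$ therefore contributes $O(N_j^{38}\cdot N_j^{22})=O(L_j)$ for each player. Finally, $\sum_{j\le k}L_j=O(\sqrt T)$.

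By~\eqref{eq:regret} and~\eqref{eq:phi}, it follows that $R^i_T\le(K+1+C_0)\sqrt T$ for $T>T_{k_0}$. The finitely many earlier steps affect only the regret constant.
\end{proof}

\subsubsection{Convergence}

\begin{lemma}\label{lem:trap}
There is a summable sequence $\delta_k$ with the following property. If $|X_{T_k}|,|Y_{T_k}|\le KL_k/2$, then with conditional probability at least $1-\delta_k$ given $\F_{T_k}$,
\begin{equation}\label{eq:trapped}
|X_t|,\,|Y_t|\le(K-1)L_k\qquad\text{for all }t\in[T_k,T_{k+1}].
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N_k$ and $L=L_k$. Until~\eqref{eq:trapped} first fails, we have $u_t=\hat u_t(X_{t-1})$ and $v_t=\hat v_t(Y_{t-1})$. We may therefore analyze the process that follows these rules throughout the epoch. We bound upward excursions of $Y$; the other three cases are the same.

Suppose that a block starts with $Y>4N^{37}$, and let $D$ be the change in $Y$ over the block. The two cycles change $Y$ by at most $4N^{37}$. By Proposition~\ref{prop:ratchet}, this change has mean at most $-c_3N^{23}$ for a constant $c_3>0$. The rest of the block adds fewer than $N^{82}$ independent centered Bernoulli variables. Conditionally on the past, Hoeffding's lemma gives
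\[
\E e^{\gamma D}\le\exp\big(-c_3\gamma N^{23}+\gamma^2N^{82}\big)=1\qquad\text{for }\gamma:=c_3N^{-59}.
\]
Thus $e^{\gamma Y}$, observed at block boundaries, is a supermartingale until $Y$ is observed to be at most $KL/2$. Starting from any fixed boundary, the probability that the observed value rises by $L$ before this happens is at most $e^{-\gamma L}=e^{-c_3N}$.

By Hoeffding's maximal inequality, $Y$ stays within $L/2$ of its initial value in every block, except with probability $O(N^{38}e^{-cN^{38}})$. Assume that it does, and that $Y$ exceeds $(K-1)L\ge(K/2+2)L$ during some block. That block starts above $(K+3)L/2$. Consider the last earlier boundary at which $Y\le KL/2$. At the next boundary $Y\le(K+1)L/2$, and from there it rises by at least $L$ without being observed at or below $KL/2$. A union bound over the boundaries gives $\delta_k=O(N_k^{38}e^{-cN_k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
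Take $K:=8(C_0+2)/\mu$. Add the two inequalities of Lemma~\ref{lem:potential} at time $T_k$, which is the last step of epoch $k-1$. By~\eqref{eq:phi},
\[
|X_{T_k}|+|Y_{T_k}|\le2(K+1)L_{k-1}+\frac{2C_0L_k+M_{T_k}}{\mu}.
\]
Since $L_{k-1}=2^{-60}L_k$, the right side is at most $KL_k/2$ whenever $M_{T_k}\le4L_k$.

Fix $s$, and choose $k>k_0$ so large that $L_k\ge2s$ and $\sum_{j\ge k}\delta_j\le1/2$. By~\eqref{eq:azuma}, we have $\Prob(M_{T_k}\le4L_k\mid\F_s)\ge1-e^{-9/8}\ge1/2$. Also $(K-1)L_j\le KL_{j+1}/2$, so the conclusion of Lemma~\ref{lem:trap} in one epoch implies its hypothesis in the next. Given $\F_s$, then, \eqref{eq:trapped} holds in all sufficiently late epochs with probability at least $1/4$. By L\'evy's zero--one law it does so almost surely.

In an epoch $k$ where~\eqref{eq:trapped} holds, $|u_t|,|v_t|\le1/N_k\le2t^{-1/120}$. Together with Lemma~\ref{lem:potential}, this proves the theorem.
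\end{proof}

\subsection{Beyond optimal regret}\label{sec:subopt}

Whether convergence is possible with suboptimal regret was left open in~\cite{MPS}. The construction above answers this, and for this purpose the ratchet is not needed.

\begin{proposition}\label{prop:loglog}
Every competitive game admits a pair of mean-based, monotonic strategies with worst-case regret $O(\sqrt{T\log\log T})$ such that, almost surely, $(P_t,Q_t)=(p^*,q^*)$ for all large $t$.
\end{proposition}

\begin{proof}
Use~\eqref{eq:strategies} with $\hat u_t=\hat v_t=0$, and replace $K$ by $K_k:=K\sqrt{\log k}$ in epoch $k$. These strategies are monotonic. The inequalities~\eqref{eq:phi}, with $K_k$ in place of $K$, and the two inequalities of Lemma~\ref{lem:potential} still hold. So the regret is at most $(K_k+1+C_0)\sqrt T=O(\sqrt{T\log\log T})$.

While $|X_t|,|Y_t|\le(K_k-1)L_k$, both players use their equilibrium actions. By Hoeffding's maximal inequality, Lemma~\ref{lem:trap} holds with $K_k$ in place of $K$ and
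\[
\delta_k=4\exp\big(-2(K_kL_k/4)^2/T_{k+1}\big)=4\exp\big(-2^{-123}K^2\log k\big).
\]
This is summable for large $K$. The proof of Theorem~\ref{thm:counter} now applies, with $K\ge 8(C_0+2)/\mu$ chosen this large.
\end{proof}

\section{Conclusion and future work}

Among mean-based learners in a competitive game, optimal regret alone does not prevent last-iterate convergence. Optimal regret together with a single monotonic player prevents it with probability one. Monotonicity enters only through Proposition~\ref{prop:regular}, so Theorem~\ref{thm:main} also holds whenever one of the two strategies satisfies the two conclusions of that proposition.

Several questions remain. Theorem~\ref{thm:main} concerns sample paths, and we do not know whether one monotonic player also excludes convergence in probability. We have not treated the optimistic and adaptive variants considered in~\cite{MPS}, or games with more actions. It would also be interesting to locate the exact regret threshold for monotonic strategies between $\sqrt T$ and $\sqrt{T\log\log T}$, and to find the best possible rate in Theorem~\ref{thm:counter}.

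\appendix

\section{Proofs of Lemmas~\ref{lem:step} and~\ref{lem:lattice}}\label{app:lattice}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Constants here depend only on $\kappa$. Put $r:=1+\sigma/\lambda$, $\psi:=\log r$ and
\[
\hat\pi(w):=\frac{\bar\pi+\pi(w)\sigma(w)/\lambda}{r(w)} .
\]
Then $\hat\pi(w)$ is a convex combination of $\bar\pi$ and $\pi(w)$, it equals $\bar\pi$ off the support of $\sigma$, and
\[
1+\sigma'(w)/\lambda=(1-\hat\pi(w))\,r(w)+\hat\pi(w-1)\,r(w-1).
\]
Define $a_0(w):=\log\frac{1-\hat\pi(w)}{1-\bar\pi}$ and $a_1(w):=\log\frac{\hat\pi(w)}{\bar\pi}$. Both vanish off the support of $\sigma$. By Taylor's theorem, both are at most $C\delta$ in absolute value, and $(1-\bar\pi)a_0(w)+\bar\pi a_1(w)\ge-C\delta^2$.

For all real $s_0,s_1$ we have
\[
\log\big((1-\bar\pi)e^{s_0}+\bar\pi e^{s_1}\big)\ge(1-\bar\pi)s_0+\bar\pi s_1+c\,\Gamma(s_0-s_1).
\]
Indeed, the logarithm minus the linear term is a convex function of $s_1-s_0$. It vanishes to first order at $0$, and its second derivative is bounded below by a positive constant on $[-1,1]$.

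Apply this with $s_0=\psi(w)+a_0(w)$ and $s_1=\psi(w-1)+a_1(w-1)$, so that the left side is $\psi[\sigma'](w)$. Summed over $w$, the linear terms give at least $\Hc(\sigma)-Cn\delta^2$. By~\eqref{eq:gamma},
\[
\Gamma(s_0-s_1)\ge\tfrac14\Gamma(\nabla\psi(w))-\big(a_0(w)-a_1(w-1)\big)^2,
\]
and the subtracted terms sum to at most $Cn\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
(a) For integers $j\ge0$, let $n_j:=|\{\psi>j\}|$ and $\psi_j:=\min\{(\psi-j)_+,1\}$, and put $d_j:=\|\nabla_w\psi_j\|_2^2+\|\nabla_z\psi_j\|_2^2$. On each edge of the lattice, $|\nabla\psi_j|\le\min\{1,|\nabla\psi|\}$ and $\sum_j|\nabla\psi_j|=|\nabla\psi|$. Hence $\sum_jd_j\le\D$.

The value $\psi_j(w,z)$ is at most half the total variation of $\psi_j$ along either lattice line through $(w,z)$. Multiplying these two bounds and summing gives
\[
n_{j+1}\le\sum\psi_j^2\le\tfrac14\|\nabla_w\psi_j\|_1\|\nabla_z\psi_j\|_1\le n_jd_j .
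\]
The last step is Cauchy--Schwarz, since each gradient has at most $2n_j$ nonzero entries. By the arithmetic--geometric mean inequality, $n_j\le n_0(\D/j)^j\le n_0\D^j/j!$ for $j\ge1$. Therefore
\[
\sum(e^\psi-1)\le\sum_{j\ge0}e^{j+1}n_j\le n_0\,e^{1+e\D},
\]
and $n_0\le b_wb_z$.

(b) Since $\psi(w,z)\le\sum_{z'}|\nabla_z\psi(w,z')|$, we have $\sum\psi\le b_z\sum|\nabla_z\psi|$. The differences of size at least $1$ sum to at most $\D$. At most $2b_wb_z$ of the others are nonzero, so by Cauchy--Schwarz they sum to at most $\sqrt{2b_wb_z\D}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ratchet}}\label{app:ratchet}

The dynamics are symmetric in the two players, so it suffices to treat a $Y$-cycle. Note that $\E\Delta X=\sum_t\E v_t$ and $\E\Delta Y=\sum_t\E u_t$.

We regard $(W_t,Z_t)$ as a point of the torus $\mathbb T:=(\Z/N^3\Z)\times(\Z/N^{18}\Z)$, and write $\langle\cdot\rangle$ for the uniform average over $\mathbb T$. At a fixed time, $e^{i\alpha Y_t}$ and $e^{i\theta X_t}$ are functions on $\mathbb T$. So the process is a Markov chain on $\mathbb T$ outside the Signal stage. If $|y_0|>2N^{37}$, then $Y$ does not change sign during the cycle, and the same is true in the Signal stage.

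\subsection*{Step 1: The Mix stage}

In this stage the coordinates are independent random walks. At its end, each nonconstant character of $\mathbb T$ has expectation of modulus at most $(1-cN^{-36})^{N^{37}}\le e^{-cN}$. The law on $\mathbb T$ is therefore within $N^{21}e^{-cN}$ of uniform in total variation. Replacing it by the uniform law changes each expectation estimated below by $o(1)$, even after summation over the cycle. We thus assume that the Prepare stage starts from the uniform law.

\subsection*{Step 2: The law stays nearly uniform in the Prepare stage}

Put $h(x):=\cos\theta x$, $u(x):=\alpha h(x)$ and $\varphi_t:=\alpha Y_t-2\alpha^2t$. In this stage $u_{t+1}=u(X_t)$ and $v_{t+1}=N^{-1}\cos\varphi_t$.

Define the \emph{staggered chain} by first drawing $J_{t+1}$ as usual, and then drawing $I_{t+1}$ with mean $p^*+u(X_{t+1})$ instead of $p^*+u(X_t)$. Each of these half-steps translates one coordinate by a random amount whose law depends only on the other coordinate. The staggered chain therefore preserves the uniform law.

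Since $|u(X_{t+1})-u(X_t)|\le\alpha\theta$, the relative entropy between one step of the true chain and one step of the staggered chain is $O(\alpha^2\theta^2)$. By the chain rule and Pinsker's inequality, throughout the stage,
\begin{equation}\label{eq:tv}
\|\mathrm{Law}(W_t,Z_t)-\mathrm{Uniform}(\mathbb T)\|_{\mathrm{TV}}\le C\sqrt{N^{26}}\,\alpha\theta=O(N^{-8}).
\end{equation}
Both $u_t$ and $v_t$ have uniform average $0$ and size at most $1/N$. Hence this stage contributes $O(N^{17})$ to each of $\E\Delta X$ and $\E\Delta Y$.

The only other contribution to $\E\Delta X$ comes from the Signal stage, and it is at most $N^{18}/2$. This proves the first assertion of the proposition.

\subsection*{Step 3: The Prepare stage creates a bias}

Let $\beta:=\E e^{i\theta X}$, evaluated at the end of the Prepare stage. We claim that
\begin{equation}\label{eq:bias}
\re\beta\le-cN^{-12}.
\end{equation}

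For $|r|\le\alpha$, let $\chi(r):=\E e^{i(\alpha\zeta-2\alpha^2)}$, where $\zeta+p^*\sim\mathrm{Bernoulli}(p^*+r)$. Then $\E[e^{i\varphi_{t+1}}\mid\F_t]=e^{i\varphi_t}\chi(u(X_t))$. Taylor expansion gives
\[
1-\chi(r)=\tfrac12p^*(1-p^*)\alpha^2+i(2\alpha^2-\alpha r)+O(\alpha^3).
\]
Since $2\alpha^2-\alpha r\in[\alpha^2,3\alpha^2]$, we obtain
\begin{equation}\label{eq:chi}
|1-\chi(r)|\ge c\alpha^2,\qquad \im\frac1{1-\chi(r)}\le-\frac{c}{\alpha^2}.
\end{equation}
Also $|\chi'(r)|=|e^{i\alpha}-1|\le\alpha$. Define
\[
A(x):=\frac{N^{-1}h'(x)}{1-\chi(u(x))},\qquad F_t:=h(X_t)+\re\big[A(X_t)e^{i\varphi_t}\big].
\]
The bounds just obtained give
\[
\|A\|_\infty\le\frac{C\theta}{N\alpha^2}=O(N^{-13}),\qquad \|A'\|_\infty\le\frac{C\theta^2}{N\alpha^2}=O(N^5\theta^2).
\]
Each $F_t$ is a function on $\mathbb T$ with $\langle F_t\rangle=0$. Let $d_t:=\E[F_{t+1}-F_t\mid\F_t]$, which is also a function on $\mathbb T$. With $x=X_t$ and $\varphi=\varphi_t$,
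\[
d_t=N^{-1}h'(x)\cos\varphi+\re\big[A(x)(\chi(u(x))-1)e^{i\varphi}\big]+O(\theta^2+\|A'\|_\infty).
\]
The first two terms cancel by the definition of $A$. Hence
\begin{equation}\label{eq:dsup}
|d_t|\le CN^5\theta^2 .
\end{equation}

We next compute $\langle d_t\rangle$. Let $\tilde d_t$ be the corresponding expected increment for the staggered chain. That chain preserves the uniform law, so $\langle\tilde d_t\rangle=\langle F_{t+1}\rangle-\langle F_t\rangle=0$. Given $\xi=\xi_{t+1}$, the two chains differ only in the probability that $I_{t+1}=1$. Therefore
\[
d_t-\tilde d_t=\E_\xi\Big[\big(u(x)-u(x+\xi)\big)\,\re\big\{A(x+\xi)\,e^{i\varphi}\,e^{-i\alpha p^*-2i\alpha^2}(e^{i\alpha}-1)\big\}\Big].
\]
The first factor equals $-\alpha h'(x)\xi+O(\alpha\theta^2)$. The second equals $\alpha\re\{iA(x)e^{i\varphi}\}+O(\alpha^2\|A\|_\infty+\alpha\|A'\|_\infty)$. Since $\E_\xi\,\xi=N^{-1}\cos\varphi$, this gives
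\[
d_t-\tilde d_t=-\frac{\alpha^2}{N}\,h'(x)\cos\varphi\,\re\{iA(x)e^{i\varphi}\}+O(N^{-4}\theta^2).
\]
As $w$ ranges over its residues, $\varphi$ ranges over $N^3$ equally spaced angles. So $\cos\varphi\,\re\{iA(x)e^{i\varphi}\}$ averages to $-\frac12\im A(x)$. Using~\eqref{eq:chi} and $\langle(h')^2\rangle=\theta^2/2$, we find
\[
\langle d_t\rangle=\frac{\alpha^2}{2N^2}\Big\langle(h')^2\,\im\frac1{1-\chi(u)}\Big\rangle+O(N^{-4}\theta^2)\le-cN^{-2}\theta^2 .
\]

By~\eqref{eq:tv} and~\eqref{eq:dsup}, $\E d_t$ differs from $\langle d_t\rangle$ by $O(N^{-3}\theta^2)$. Thus $\E d_t\le-cN^{-2}\theta^2$ for large $N$, with a smaller $c$. The stage has $N^{26}$ steps and starts with $\E F_t=0$, so it ends with $\E F_t\le-cN^{-12}$. Since $|F_t-h(X_t)|=O(N^{-13})$, this proves~\eqref{eq:bias}.

\subsection*{Step 4: The Signal and Push stages}

Assume that $|y_0|>2N^{37}$. In the Signal stage, the increments of $X$ are independent of the past and identically distributed. Their mean is $v=0$ if $y_0>0$, and $v=1/N$ if $y_0<0$. Each step multiplies $\E e^{i\theta X}$ by $\exp(i\theta v+O(\theta^2))$. Because $\theta\cdot N^{-1}\cdot N^{19}/2=\pi$, the whole stage multiplies it by $\sgn(y_0)+O(N^{-17})$.

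In the Push stage, each step multiplies $\E e^{i\theta X}$ by
\[
\chi_0=\exp\big(-\tfrac12q^*(1-q^*)\theta^2+O(\theta^3)\big).
\]
Hence $\sum_{0\le j<N^{36}}\chi_0^{\,j}=\Sigma+O(N^{18})$, where
\[
\Sigma:=\sum_{0\le j<N^{36}}e^{-jq^*(1-q^*)\theta^2/2}\in[cN^{36},N^{36}].
\]
Since $|\beta|\le1$, the contribution of the Push stage to $\E\Delta Y$ is
\[
N^{-1}\re\Big[\beta\,\big(\sgn(y_0)+O(N^{-17})\big)\big(\Sigma+O(N^{18})\big)\Big]=\sgn(y_0)\,N^{-1}\Sigma\re\beta+O(N^{18}).
\]
By~\eqref{eq:bias}, $N^{-1}\Sigma\re\beta\le-cN^{23}$. The Prepare stage contributes $O(N^{17})$, and the other two stages contribute nothing. Therefore $\sgn(y_0)\,\E\Delta Y\le-cN^{23}$ for large $N$. \qed

\end{document}
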